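\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf Zolotarev's Problem for Non-Identically Distributed Summands and a Local Convolution Inequality, with Application to Rounding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be a sum of independent mean zero variables $X_1,\ldots,X_n$ whose variances $\sigma_i^2$ add to one, and let $Z_i$ be normal with the mean and variance of $X_i$. Zolotarev's problem asks for a Berry--Esseen bound that is linear in a weak distance between $X_i$ and $Z_i$. The best known solution, due to Mattner, is for identically distributed summands. We solve the problem without that assumption. If no variance exceeds $1/2$, the Kolmogorov distance from $W$ to the normal is at most an absolute constant times $\sum_i\{\zeta_3(X_i,Z_i)+\sigma_i^2\zeta_1(X_i,Z_i)\}$. In fact the Wasserstein distance $\zeta_1$ is needed for only two of the summands, and enters through the geometric mean of their two values. A truncated form of $\zeta_3$ may be used, so that second moments suffice. The proof rests on a convolution inequality which takes account of the concentration function of the remaining summands. Rounded and skewed normal variables show that, for equal variances, the bound has the exact worst case order.
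\end{abstract}

\section{Introduction}

For more than eighty years the Berry--Esseen theorem has been the standard estimate of the error in the central limit theorem. Let $X_1,\ldots,X_n$ be independent with mean zero and positive variances satisfying $\sum_i\sigma_i^2=1$, and put
$$
W=\sum_{i=1}^nX_i,\qquad \Delta=\sup_x|P(W\le x)-\Phi(x)|.
$$
The theorem states that
\begin{equation}\label{be}
\Delta\le C\sum_{i=1}^nE|X_i|^3 .
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

The sum in (\ref{be}) is at least $n^{-1/2}$ even when every summand is normal and $\Delta=0$. In 1965 Zolotarev [\ref{z65}] began the search for bounds that reflect both reasons for which $W$ may be nearly normal: that the summands are many, and that each is nearly normal already. His first bound was the fourth root of a sum of pseudomoments, and so lost the rate of (\ref{be}). The problem, named after him in [\ref{mat}], is to keep that rate while replacing the third moment by a distance to normality, to the first power and as weak as possible.

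The natural distances are the ideal metrics of [\ref{z97}]. For variables $X$ and $Y$ having the same mean and variance, let
$$
\zeta_1(X,Y)=\sup_{\|f'\|\le1}|Ef(X)-Ef(Y)|,\qquad
\zeta_3(X,Y)=\sup_{\|f'''\|\le1}|Ef(X)-Ef(Y)|,
$$
where $\|\cdot\|$ is the supremum norm. The first is the Wasserstein distance. It is defined for any two integrable variables, and equals the $L^1$ distance between their distribution functions. We write $Z$ for a standard normal variable, and $Z_i$ for a normal variable with mean zero and variance $\sigma_i^2$.

For identically distributed summands $X_i=Y_i/\sqrt n$, successive improvements by Paulauskas [\ref{pau}], Ulyanov [\ref{uly}], Senatov [\ref{sen}] and others led to the theorem of Mattner [\ref{mat}], that
\begin{equation}\label{mattner}
\Delta\le\frac{C}{\sqrt n}\max\{\zeta_1(Y_1,Z),\zeta_3(Y_1,Z)\}\qquad\mbox{for }n\ge2.
\end{equation}
Jonas and Mattner [\ref{jm}] treat the same setting under weaker moment conditions. For summands that are not identically distributed there are bounds in terms of pseudomoments; see Nagaev and Rotar' [\ref{nr}], Rotar' [\ref{rot}], and Kapustei and Slyusarchuk [\ref{ks}]. We know of no counterpart of (\ref{mattner}) in this generality, which is the one in which Zolotarev first worked.

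We prove that if $\max_i\sigma_i^2\le1/2$, then
\begin{equation}\label{introsum}
\Delta\le C\sum_{i=1}^n\left\{\zeta_3(X_i,Z_i)+\sigma_i^2\zeta_1(X_i,Z_i)\right\}.
\end{equation}
Up to the value of the constant, this contains both (\ref{be}) and (\ref{mattner}). It is a consequence of a sharper result, Theorem \ref{main}, which for equal variances reads
\begin{equation}\label{introtwo}
\Delta\le C\left\{\sum_{i=1}^n\zeta_3(X_i,Z_i)+\min_{a\ne b}\sqrt{\zeta_1(X_a,Z_a)\,\zeta_1(X_b,Z_b)}\right\}.
\end{equation}
Thus $\zeta_3$ is accumulated over all the summands, while $\zeta_1$ is paid only for the best two. This feature is invisible when the summands are identically distributed. Theorem \ref{exact} shows that (\ref{introtwo}) gives the exact order of the worst case error, for every $n\ge2$ and over a natural range of the individual distances. We do not try to optimize constants.

The closest earlier work is that of Mattner [\ref{mat}], and the idea of passing from Wasserstein to Kolmogorov distance through a convolution of two factors is his. By an extreme point argument he proves an inequality for such convolutions, and combines it with a $\zeta_1$ bound of Zolotarev for sums. We apply an inequality of this kind to two individual summands. These may be very small, so the estimate must gain from the spreading effect of all the others. Theorem \ref{local} provides this gain. Its proof uses an integration by parts and a partition of unity, and the case with no further summands is essentially Mattner's.

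The result also bears on the zero bias transformation $W\mapsto W^*$ of Goldstein and Reinert [\ref{gr}]. Goldstein [\ref{g07}] showed that $\zeta_1(W,Z)\le2E|W^*-W|$. For sums of independent variables with no dominant term, and the usual coupling which replaces one summand, Corollary \ref{zb} gives the same bound in Kolmogorov distance, up to a constant and with no boundedness assumption.

Section 2 contains the convolution inequality. In Section 3 we prove the general form of (\ref{introtwo}) and derive (\ref{introsum}) and its consequences. In Section 4 we study rounded normal summands and obtain the matching lower bound.

\section{The Local Convolution Inequality}

Write $V(f)$ for the total variation of a function $f$, and $\|\nu\|_K=\sup_x|\nu(-\infty,x]|$ for a finite signed measure $\nu$. The concentration function of a variable $R$ is
$$
Q(R,s)=\sup_xP(x\le R\le x+s).
$$
For a Lipschitz function $f$ of compact support, define
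$$
\cE(f)=\int|f|\,|f'| .
$$
Given $s>0$, let $\chi_k(x)=(1-|x/s-k|)_+$ for integer $k$. These functions add to one, and $\chi_k$ is supported on $I_k=[(k-1)s,(k+1)s]$. The next lemma collects what we need about $\cE$.

\begin{lemma}\label{energy}
Let $f$ and $g$ be Lipschitz functions of compact support.
\begin{enumerate}
\item $\|f*g'\|\le3\sqrt{\cE(f)\cE(g)}$.
\item If $f'\ge-L$ almost everywhere, then $\cE(f)\le2L\|f\|_1$.
\item Let $u$ be continuously differentiable with $u'\ge-\psi$, where $\psi\ge0$ is continuous, and suppose that
$$
\|u\|_1\le2s,\quad V(u)\le4,\quad\|\psi\|_1\le2,\quad V(\psi)\le3/s .
$$
Then $\sum_k\sqrt{\cE(u\chi_k)}\le6\sqrt{\|u\|_1/s}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of claims.}
\begin{enumerate}
\item Since $\cE$ is invariant under translation and reflection, it is enough to bound $\int fg'$. Let
$$
u={\rm sgn}(f)\,(|f|-|g|)_+ .
$$
This function is Lipschitz, and $|f-u|\le|g|$. It vanishes on $\{|f|\le|g|\}$, so $u'=0$ almost everywhere on that set. On the complement, $|u'|\le|f'|+|g'|$ almost everywhere. Integrating by parts,
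$$
\left|\int fg'\right|=\left|\int(f-u)g'-\int u'g\right|
\le\cE(g)+\int_{|f|>|g|}|g|(|f'|+|g'|)\le\cE(f)+2\cE(g).
$$
Replace $(f,g)$ by $(tf,g/t)$ and minimize over $t>0$. This gives the claim with constant $2\sqrt2$.

\item The function $|f|f'$ is the derivative of $f|f|/2$, and so has integral zero. Hence $\cE(f)=2\int|f|(f')_-\le2L\|f\|_1$.

\item The supremum of a continuous function on an interval is at most its average plus its variation there. As the $I_k$ cover the line twice, any continuous $p$ satisfies
$$
\sum_k\sup_{I_k}|p|\le\|p\|_1/s+2V(p).
$$
Now $(u\chi_k)'\ge-L_k$, where $L_k=\sup_{I_k}\psi+s^{-1}\sup_{I_k}|u|$, and the last display gives $\sum_kL_k\le18/s$. Also $\sum_k\|u\chi_k\|_1=\|u\|_1$. The claim follows from part 2 and the Cauchy--Schwarz inequality. \qed
\end{enumerate}

\begin{theorem}\label{local}
Let $\mu_1,\mu_2$ be probability measures with finite means, and let $\gamma_1,\gamma_2$ be normal laws with standard deviations at least $s$. Put $w_j=\zeta_1(\mu_j,\gamma_j)$, and suppose $w_2\le2s$. Then for any variable $R$, with law $\rho$,
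$$
\|(\mu_1-\gamma_1)*(\mu_2-\gamma_2)*\rho\|_K\le C\,\frac{Q(R,s)}{s}\sqrt{w_1w_2}.
$$
\end{theorem}

\noindent{\bf Proof.}
Convolving each $\mu_j$ and $\gamma_j$ with a centered normal law preserves the hypotheses and does not increase $w_j$. As the added variance tends to zero, the distribution function of the signed measure in the theorem is recovered at its continuity points. We may therefore assume that $\mu_1$ and $\mu_2$ have smooth densities.

Let $f$ and $g$ be the distribution functions of $\mu_1-\gamma_1$ and $\mu_2-\gamma_2$. Then $\|f\|_1=w_1$, $\|g\|_1=w_2$, and $V(f),V(g)\le2$. We must bound $E(f*g')(x-R)$ uniformly in $x$. Let $\kappa$ be the uniform density on $[0,s]$, and write
$$
f*g'=\kappa*(f*g')+u*g',\qquad\mbox{where }u=f-f*\kappa .
$$

Since $f*g'=f'*g$, we have $\|f*g'\|_1\le2\min(w_1,w_2)$. The density of $\rho*\kappa$ is at most $Q(R,s)/s$. Hence the first term contributes at most $2Q(R,s)\sqrt{w_1w_2}/s$.

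For the second term, we check that part 3 of Lemma \ref{energy} applies to both $g$ and $u$. For $g$, take $\psi$ to be the density of $\gamma_2$, whose variation is at most $1/s$. For $u$ we have
$$
V(u)\le4,\qquad\|u\|_1\le\min\{2w_1,\,sV(f)/2\}\le\min\{2w_1,s\}.
$$
Take for $\psi$ the density of $\gamma_1$ plus the density of $\mu_1*\kappa$. The latter has variation at most $2/s$, and $u'\ge-\psi$.

Now $u*g'=\sum_{k,l}(u\chi_k)*(g\chi_l)'$, and each term is supported on an interval of length $4s$. By parts 1 and 3 of the lemma,
$$
E|(u*g')(x-R)|\le4Q(R,s)\sum_{k,l}3\sqrt{\cE(u\chi_k)\cE(g\chi_l)}
\le432\,\frac{Q(R,s)}{s}\sqrt{2w_1w_2}.
$$
\qed

\section{Bounds in the Kolmogorov Distance}

We return to the sum $W$ of the introduction, assuming only second moments. Put $w_i=\zeta_1(X_i,Z_i)$ and
$$
\lambda_i=\sup\left\{|Ef(X_i)-Ef(Z_i)|:\ f\in C^3,\ \|f''\|\le1,\ \|f'''\|\le1\right\}.
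$$
Then $\lambda_i\le\zeta_3(X_i,Z_i)$, and Taylor's formula gives $\lambda_i\le\sigma_i^2$. Let $\phi_i$ and $\phi$ be the characteristic functions of $X_i$ and $W$. Taking $f(x)$ proportional to $\cos(tx+\theta)$ shows that
\begin{equation}\label{cf}
|\phi_i(t)-e^{-\sigma_i^2t^2/2}|\le\lambda_i\,m(t),\qquad m(t)=\max(t^2,|t|^3).
\end{equation}
For a set $A$ of indices, let $S_A=\sum_{i\in A}X_i$, with variance $v_A^2$ and characteristic function $\phi_A$.

We use two classical inequalities of Esseen (see Petrov [\ref{pet}], Chapters III and V). For all $T>0$ and $s>0$,
\begin{equation}\label{smooth}
\Delta\le C\int_{-T}^T\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac CT,
\qquad
Q(S_A,s)\le Cs\int_{-1/s}^{1/s}|\phi_A(t)|\,dt .
\end{equation}

The following proposition deals, in particular, with the case where one summand is exactly normal.

\begin{proposition}\label{fourier}
Let $s$ be one of the numbers $\sigma_1,\ldots,\sigma_n$, and put $\cS=\{i:\sigma_i\le s\}$ and $v=v_{\cS}$. Let $\lambda>0$ satisfy $\lambda\ge\sum_i\lambda_i$.
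\begin{enumerate}
\item If $\lambda>sv^2/30$, then $\Delta\le C\lambda/v^3$.
\item If $\lambda\le sv^2/30$, then $Q(S_A,s)\le Cs/v$ for every $A\subset\cS$ with $v_A^2\ge v^2/5$.
\item If $\lambda\le sv^2/30$ and some $X_l$ with $\sigma_l\ge s$ is normal, then $\Delta\le C\lambda/v^3$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.}
Note that $s\le v\le1$. If $\lambda>v^2/30$, only part 1 is at issue, and it is trivial. So assume $\lambda\le v^2/30$, and set
$$
T=\min\left\{\frac1s,\frac{v^2}{30\lambda}\right\}\ge1 .
$$
For $|t|\le T$ we have $\lambda m(t)\le v^2t^2/30$.

Let $b_i(t)=\max\{|\phi_i(t)|,e^{-\sigma_i^2t^2/2}\}\le1$. By (\ref{cf}) and the inequality $e^{-x/2}\le1-x/3$ on $[0,1]$, every $A\subset\cS$ satisfies
\begin{equation}\label{prod}
\prod_{i\in A}b_i(t)\le\exp\left(-\frac{v_A^2t^2}{3}+\frac{v^2t^2}{30}\right)\qquad\mbox{for }|t|\le T.
\end{equation}
Part 2, in which $T=1/s$, follows from (\ref{prod}) and (\ref{smooth}).

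We next use the identity, valid for any ordering of the indices,
\begin{equation}\label{tele}
\phi(t)-e^{-t^2/2}=\sum_i\left(\phi_i(t)-e^{-\sigma_i^2t^2/2}\right)\prod_{j<i}e^{-\sigma_j^2t^2/2}\prod_{j>i}\phi_j(t).
\end{equation}
Apply (\ref{prod}) to the $i$th term with $A=\cS\setminus\{i\}$, for which $v_A^2\ge v^2-s^2$. This gives $|\phi(t)-e^{-t^2/2}|\le2\lambda m(t)e^{-v^2t^2/4}$ for $|t|\le T$, and hence
\begin{equation}\label{low}
\int_{-T}^T\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt\le\frac{C\lambda}{v^3}.
\end{equation}
In part 1 we have $1/T=30\lambda/v^2$, so the claim follows from (\ref{smooth}).

In part 3 we have $T=1/s$. Letting the cutoff in (\ref{smooth}) tend to infinity and using (\ref{low}), it remains to show that
$$
J=\int_{|t|>1/s}\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt\le\frac{C\lambda}{v^3}.
$$
On this range $m(t)=|t|^3$. Put the index $l$ first in (\ref{tele}). Its term vanishes, and every other term contains a factor at most $e^{-s^2t^2/2}$. Therefore $J\le C\lambda/s^3$, which suffices when $s>v/10$.

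Suppose then that $s\le v/10$. Arrange $\cS\setminus\{l\}$ in increasing order of $\lambda_i/\sigma_i^2$. Let $A$ be the shortest initial segment with $v_A^2\ge v^2/4$, and let $B$ be the remainder. Since each variance in $\cS$ is at most $v^2/100$, we have $v_B^2\ge v^2/2$. By the choice of order,
\begin{equation}\label{order}
\frac{\lambda_i}{\sigma_i^2}\le\frac{\lambda}{v_B^2}\le\frac{2\lambda}{v^2}\qquad\mbox{for }i\in A.
\end{equation}
In (\ref{tele}), let the indices of $A$ follow $l$ directly. The terms after $A$ add up to at most $\lambda|t|^3e^{-v^2t^2/8}$ in absolute value, and so contribute at most $C\lambda/v^3$ to $J$.

For $i\in A$, let $r_i$ be the total variance of the members of $A$ preceding $i$. Comparing a sum with an integral, for $|t|>1/s$,
$$
\sum_{i\in A}\sigma_i^2e^{-r_it^2/2}\le s^2+\frac2{t^2}\le3s^2 .
$$
With (\ref{cf}) and (\ref{order}), the terms in $A$ therefore contribute to $J$ at most
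\begin{equation}\label{high}
\frac{6\lambda}{v^2}\int s^2t^2e^{-s^2t^2/2}|\phi_B(t)|\,dt
\le\frac{C\lambda}{v^2}\int e^{-s^2t^2/4}|\phi_B(t)|\,dt .
\end{equation}
Split $B$ into sets $B_1$ and $B_2$, each of variance at least $v^2/5$. Then $2|\phi_B|\le|\phi_{B_1}|^2+|\phi_{B_2}|^2$. If $S$ and $S'$ are independent copies of $S_{B_j}$, part 2 gives
$$
\int e^{-s^2t^2/4}|\phi_{B_j}(t)|^2\,dt=\frac{2\sqrt\pi}{s}\,Ee^{-(S-S')^2/s^2}\le\frac{C}{s}\,Q(S,s)\le\frac Cv .
$$
Hence (\ref{high}) is at most $C\lambda/v^3$. \qed

We can now prove the main result. When the variances are equal we have $v=1$ below, and the theorem gives (\ref{introtwo}).

\begin{theorem}\label{main}
Let $X_1,\ldots,X_n$ be independent mean zero variables with positive variances adding to one. For any two distinct indices $a$ and $b$, put
$$
s=\min(\sigma_a,\sigma_b),\qquad v^2=\sum_{i:\,\sigma_i\le s}\sigma_i^2 .
$$
Then
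$$
\Delta\le C\left\{\frac1{v^3}\sum_{i=1}^n\lambda_i+\frac{\sqrt{w_aw_b}}{v}\right\}.
$$
\end{theorem}

\noindent{\bf Proof.}
Let $\lambda=\sum_i\lambda_i$. If $\lambda=0$, every summand is normal by (\ref{cf}). By part 1 of Proposition \ref{fourier}, we may thus assume $0<\lambda\le sv^2/30$. We may also assume $\sigma_b=s$, so that $w_b\le E|X_b|+E|Z_b|\le2s$.

Let $\mu_i$, $\gamma_i$, $\gamma$ and $\rho$ be the laws of $X_i$, $Z_i$, $Z$ and $R=W-X_a-X_b$. Then
\begin{align*}
\mu_a*\mu_b*\rho-\gamma={}&(\mu_a-\gamma_a)*(\mu_b-\gamma_b)*\rho\\
&+(\gamma_a*\mu_b*\rho-\gamma)+(\mu_a*\gamma_b*\rho-\gamma)-(\gamma_a*\gamma_b*\rho-\gamma).
\end{align*}
Each of the last three terms is the error for a sum in which $X_a$, $X_b$ or both have been made normal. This change leaves $s$ and $v$ as they were and does not increase $\sum_i\lambda_i$. By part 3 of Proposition \ref{fourier}, each of these terms has norm at most $C\lambda/v^3$.

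For the first term, we claim that $Q(R,s)\le Cs/v$. This is trivial if $s>v/10$. Otherwise it follows from part 2 of the proposition with $A=\cS\setminus\{a,b\}$, as adding independent terms does not increase $Q$. Theorem \ref{local} now bounds the norm of the first term by $C\sqrt{w_aw_b}/v$. \qed

Choosing the pair $a,b$ suitably gives (\ref{introsum}), and also a bound involving the $\lambda_i$ alone.

\begin{corollary}\label{sumform}
Let $n\ge2$, $\tau^2=1-\max_i\sigma_i^2$ and $\lambda=\sum_i\lambda_i$. Then
$$
\Delta\le\frac{C}{\tau^3}\Big\{\lambda+\sum_{i=1}^n\sigma_i^2w_i\Big\}
\qquad\mbox{and}\qquad
\Delta\le\frac{C}{\tau^3}\Big\{\lambda+\lambda^{1/3}\Big(\sum_{i=1}^n\sigma_i^3\Big)^{2/3}\Big\}.
$$
\end{corollary}

\noindent{\bf Proof.}
Order the variables so that $\sigma_1\ge\cdots\ge\sigma_n$, and let $k\ge2$ be the least index with $\sum_{i=2}^k\sigma_i^2\ge\tau^2/2$. Then also $\sum_{i\ge k}\sigma_i^2\ge\tau^2/2$.

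Let $w_a$ and $w_b$ be the smallest and second smallest of $w_1,\ldots,w_k$. For this pair $s\ge\sigma_k$, so $v^2\ge\tau^2/2$. The indices $i\le k$ other than $a$ carry variance at least $\tau^2/2$, and each has $w_i\ge w_b$. Hence
$$
\sqrt{w_aw_b}\le w_b\le2\tau^{-2}\sum_i\sigma_i^2w_i ,
$$
and the first bound follows from Theorem \ref{main}.

If $\|f'\|\le1$ and $0<\epsilon\le1$, then $Ef(x+\epsilon Z)$ is within $\epsilon$ of $f(x)$, and its second and third derivatives are bounded by $\epsilon^{-2}$. Thus $w_i\le2\epsilon+\lambda_i\epsilon^{-2}$. Since $\lambda_i\le1$, this yields $w_i\le3\lambda_i^{1/3}$. The second bound now follows from the first by H\"older's inequality. \qed

Some dependence on $\tau$ is unavoidable, though we do not claim that the power is optimal. Indeed, move the mass of $Z$ in $[-\epsilon,\epsilon]$ to the origin and restandardize. The resulting variable is at Kolmogorov distance of order $\epsilon$ from $Z$, while its $\zeta_1$ and $\zeta_3$ distances are $O(\epsilon^2)$. The same remains true of the error when a sufficiently small second summand is added.

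For the next consequence, recall from [\ref{gr}] that if $X$ has mean zero and variance $\sigma^2$, its zero biased version $X^*$ is defined by $EXf(X)=\sigma^2Ef'(X^*)$ for smooth $f$. Let the pairs $(X_i,X_i^*)$ be independent, each coupled in any way, and let $I$ be an independent index with $P(I=i)=\sigma_i^2$. Then $W^*=W-X_I+X_I^*$ has the zero biased distribution of $W$.

\begin{corollary}\label{zb}
If $n\ge2$ and the summands have finite third moments, then
$$
\Delta\le\frac{C}{\tau^3}\sum_{i=1}^n\sigma_i^2\zeta_1(X_i,X_i^*)\le\frac{C}{\tau^3}\,E|W^*-W| .
$$
\end{corollary}

\noindent{\bf Proof.}
By Section 3 of [\ref{gr}] and Theorem 1.1 of [\ref{g07}] respectively,
$$
\zeta_3(X_i,Z_i)\le\frac{\sigma_i^2}{3}\,\zeta_1(X_i,X_i^*)
\qquad\mbox{and}\qquad
\zeta_1(X_i,Z_i)\le2\,\zeta_1(X_i,X_i^*).
$$
Insert these in Corollary \ref{sumform}, and note that $E|W^*-W|=\sum_i\sigma_i^2E|X_i^*-X_i|$. \qed

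Goldstein [\ref{g10}] and Tyurin [\ref{tyu}] showed that $\sigma^2\zeta_1(X,X^*)\le E|X|^3/2$. Since (\ref{be}) is trivial when $\tau^2<1/2$, Corollary \ref{zb} implies (\ref{be}). Unlike (\ref{be}), it assigns no error to a normal summand, for which $X_i^*$ and $X_i$ have the same law.

\section{Application: Rounded normal summands}

A normal variable recorded to finite precision is very close to normal in $\zeta_3$, but a sum of such variables still lies on a lattice. By rounding one summand only part of the time, we show that this effect has exactly the size of the second term in (\ref{introtwo}).

\begin{lemma}\label{round}
There is an absolute constant $c_0\in(0,1]$ with the following property. If $0<\theta\le1$ and $0<h\le c_0\sigma$, there is a variable $X$ with mean zero and variance $\sigma^2$ such that
$$
\zeta_1(X,\sigma Z)\le C\theta^2h,\qquad\zeta_3(X,\sigma Z)\le C\theta^2h^3,\qquad
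P(X\in h\mathbb Z,\ |X|\le\sigma)\ge c\theta .
$$
If $\theta=1$, then $X\in h\mathbb Z$ almost surely.
\end{lemma}

\noindent{\bf Proof.}
Let $d$ have period $h$, with $d(y)=-y$ for $|y|<\theta h/2$ and $d=0$ on the rest of $[-h/2,h/2]$. For $r\in[\sigma/2,2\sigma]$, let $Y=rZ$, with density $\varphi_r$, and put
$$
X=Y+d(Y).
$$
Thus $Y$ is rounded whenever it falls within $\theta h/2$ of the lattice. The variable $X$ is symmetric, and $P(X=kh)\ge c\theta h/\sigma$ for $|kh|\le\sigma$. The assertions about the lattice follow.

The averages of $d$, $|d|$ and $d^2$ over a period are $0$, $\theta^2h/4$ and $q=\theta^3h^2/12$. Put $\eta=\theta^2h^3$. A periodic function $p$ of mean zero has a periodic primitive of mean zero, bounded by $\int_0^h|p|$. Hence $d$ has a second primitive bounded by $\eta$, and $d^2-q$ has a primitive bounded by $\eta$. For sufficiently smooth $u$ of polynomial growth, integration by parts gives
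\begin{equation}\label{parts}
|Eu(Y)d(Y)|\le\eta\,\|(u\varphi_r)''\|_1,\qquad
|Eu(Y)(d(Y)^2-q)|\le\eta\,\|(u\varphi_r)'\|_1 .
\end{equation}
In the same way $E|d(Y)|\le C\theta^2h$, and therefore $E|d(Y)|^3\le C\eta$.

By (\ref{parts}), $EX^2=r^2+q+O(\eta/\sigma)$. Since $EX^2$ is continuous in $r$, for small $c_0$ we can choose $r$ so that $EX^2=\sigma^2$. Then
\begin{equation}\label{var}
\sigma^2-r^2=q+O(\eta/\sigma)=O(\theta^2h^2),\qquad|\sigma-r|\le C\theta^2h .
\end{equation}
In particular, $\zeta_1(X,\sigma Z)\le E|d(Y)|+|\sigma-r|\le C\theta^2h$.

Now let $\|f'''\|\le1$. As $X$ and $\sigma Z$ have the same first two moments, we may assume $f(0)=f'(0)=f''(0)=0$. Then $|f''(y)|\le|y|$ and $|f'(y)|\le y^2/2$, so that $\|(f'\varphi_r)''\|_1$ and $\|(f''\varphi_r)'\|_1$ are at most $C$. Taylor's formula and (\ref{parts}) give
$$
Ef(X)=Ef(Y)+\frac q2\,Ef''(Y)+O(\eta).
$$
On the other hand, the derivative of $Ef(\sqrt t\,Z)$ in $t$ is $\frac12Ef''(\sqrt t\,Z)$, and $f''$ is Lipschitz with constant one. Thus
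$$
Ef(\sigma Z)=Ef(Y)+\frac{\sigma^2-r^2}{2}\,Ef''(Y)+O\left(|\sigma^2-r^2|\,|\sigma-r|\right).
$$
Since $|Ef''(Y)|\le2\sigma$, the two expansions differ by $O(\eta)$, by (\ref{var}). \qed

\begin{theorem}\label{exact}
Let $n\ge2$ and $\sigma=n^{-1/2}$. Suppose that
$$
0<\omega_1\le\cdots\le\omega_n\le\sigma
\qquad\mbox{and}\qquad
\omega_2^2\,\omega_i\le z_i\le\sigma^2\omega_i\quad\mbox{for all }i .
$$
Let $\Delta^{\max}$ be the supremum of $\Delta$ over all independent mean zero summands of variance $\sigma^2$ satisfying $\zeta_1(X_i,Z_i)\le\omega_i$ and $\zeta_3(X_i,Z_i)\le z_i$. Then
$$
c\Big\{\sum_{i=1}^nz_i+\sqrt{\omega_1\omega_2}\Big\}\le\Delta^{\max}\le C\Big\{\sum_{i=1}^nz_i+\sqrt{\omega_1\omega_2}\Big\}.
$$
\end{theorem}

\noindent{\bf Proof.}
The upper bound is Theorem \ref{main} with $a=1$ and $b=2$. For the lower bound we give one example for each term.

First take $h=c_1\omega_2$, with $c_1$ a small absolute constant. Obtain $X_1$ from Lemma \ref{round} with $\theta=\sqrt{\omega_1/\omega_2}$, and the other summands from the same lemma with $\theta$ replaced by $1$. For small $c_1$ all the constraints are met.

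The variable $W-X_1$ lies in $h\mathbb Z$, and by Chebyshev's inequality it lies in $[-2,2]$ with probability at least $3/4$. Hence
$$
P(W\in h\mathbb Z,\ |W|\le3)\ge c\theta .
$$
There are at most $7/h$ such lattice points, so $W$ has an atom of mass at least $c\theta h$. As $\Phi$ is continuous, $\Delta\ge c\theta h\ge c\sqrt{\omega_1\omega_2}$.

For the second example, let $X_i/\sigma$ have density
$$
\varphi_1(x)\{1+\epsilon_ig(x)\},\qquad g(x)=\sin x-\tfrac12e^{3/2}\sin2x,\qquad\epsilon_i=\frac{z_i}{4\sigma^3}\le\frac14 .
$$
Here $g$ is odd, $|g|\le4$ and $EZg(Z)=0$. So this is a probability density with mean zero and variance one. The constraints hold because
$$
\zeta_1(X_i,Z_i)\le4\epsilon_i\sigma E|Z|\le\omega_i,\qquad
\zeta_3(X_i,Z_i)\le4\epsilon_i\sigma^3E|Z|^3/6\le z_i .
$$
Direct calculation gives
$$
\phi(t)=e^{-t^2/2}\prod_{j=1}^n\{1-{\rm i}\,\epsilon_jp(\sigma t)\},\qquad p(u)=e^{-1/2}\sinh u\,(\cosh u-1),
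$$
and $u^3/4\le p(u)\le u^3$ on $[0,1]$. For $t\in[1/2,1]$, the product has modulus at least one. Its argument is $-\sum_j\arctan(\epsilon_jp(\sigma t))$, which lies between $-1/4$ and $-c\sum_jz_j$. Therefore
$$
-E\sin tW\ge c\sum_jz_j\qquad\mbox{for }t\in[1/2,1].
$$
Fix a smooth probability density $\psi$ supported in $[1/2,1]$, and let $k(x)=\int\psi(t)\sin tx\,dt$. This function is odd and of bounded variation, so
$$
c\sum_jz_j\le|Ek(W)-Ek(Z)|\le V(k)\,\Delta .
$$
\qed

Finally, round every summand to $h\mathbb Z$ as in Lemma \ref{round}. Then $\lambda\le Cnh^3$ and $\sum_i\sigma_i^3=n^{-1/2}$, while $\Delta\ge ch$. Letting $h$ tend to zero shows that the exponent $1/3$ in Corollary \ref{sumform} cannot be increased for any $n\ge2$.

\section*{Bibliography}
\begin{enumerate}

\item\label{g07} Goldstein, L. (2007). $L^1$ bounds in normal approximation. {\sl Ann. Probab.} {\bf 35}, 1888--1930.

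\item\label{g10} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. {\sl Ann. Probab.} {\bf 38}, 1672--1689.

\item\label{gr} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\sl Ann. Appl. Probab.} {\bf 7}, 935--952.

\item\label{jm} Jonas, L. and Mattner, L. (2025). A sharper Lyapunov--Katz central limit error bound for i.i.d.\ summands Zolotarev-close to normal. Preprint.

\item\label{ks} Kapustei, M.M. and Slyusarchuk, P.V. (2019). Estimation of the rate of convergence in the central limit theorem for a sequence of series in terms of averaged pseudomoments. {\sl Theory Probab. Math. Statist.} {\bf 99}, 101--111.

\item\label{mat} Mattner, L. (2024). A convolution inequality, yielding a sharper Berry--Esseen theorem for summands Zolotarev-close to normal. {\sl Theory Probab. Math. Statist.} {\bf 111}, 45--122. arXiv:2210.04060.

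\item\label{nr} Nagaev, S.V. and Rotar', V.I. (1973). On strengthening Lyapunov type estimates (the case when the distribution of the summands is close to the normal distribution). {\sl Theory Probab. Appl.} {\bf 18}, 107--119.

\item\label{pau} Paulauskas, V. (1969). On a strengthening of Lyapunov's theorem. {\sl Litovsk. Mat. Sb.} {\bf 9}, 323--328.

\item\label{pet} Petrov, V.V. (1975). {\sl Sums of Independent Random Variables.} Springer-Verlag.

\item\label{rot} Rotar', V.I. (1978). Nonclassical estimates of the error of approximation in the central limit theorem. {\sl Math. Notes} {\bf 23}, 77--83.

\item\label{sen} Senatov, V.V. (1998). {\sl Normal Approximation: New Results, Methods and Problems.} VSP, Utrecht.

\item\label{tyu} Tyurin, I.S. (2011). On the convergence rate in Lyapunov's theorem. {\sl Theory Probab. Appl.} {\bf 55}, 253--270.

\item\label{uly} Ulyanov, V.V. (1976). A non-uniform estimate of the speed of convergence in the central limit theorem in $R$. {\sl Teor. Veroyatnost. i Primenen.} {\bf 21}, 280--292.

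\item\label{z65} Zolotarev, V.M. (1965). On the closeness of the distributions of two sums of independent random variables. {\sl Theory Probab. Appl.} {\bf 10}, 472--479.

\item\label{z97} Zolotarev, V.M. (1997). {\sl Modern Theory of Summation of Random Variables.} VSP, Utrecht.

\end{enumerate}
\end{document}
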